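\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\newtheorem{prob}[teo]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Cut}{\mathrm{Cut}(K)}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The Sharp Modulus for Rectifiable Cut Loci]{The Sharp Modulus of Continuity for the Rectifiability of the Cut Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cut loci of all the $C^{2,\omega}$ submanifolds of a Riemannian manifold are rectifiable if and only if $\int_0^1(t\,\omega(t))^{-1/2}\,dt=+\infty$. In particular, the modulus $t\log^2(1/t)$ for the curvature is sufficient, while $t\log^{2+\e}(1/t)$ is not.
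\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a smooth, connected and complete Riemannian manifold without boundary, of dimension $n\geq2$. The aim of this paper is to determine how regular a submanifold $K$ must be for the closure of the singular set of its distance function to be rectifiable.

\begin{dfnz}
A subset of $M$ is $C^r$--\emph{rectifiable} if $\HH^{n-1}$--almost all of it lies in the union of countably many embedded hypersurfaces of class $C^r$. For $r=1$ we call it \emph{rectifiable}.
\end{dfnz}

Given a closed, nonempty set $K\subset M$, we put
\[
d_K(p)=\min_{q\in K}d(p,q)
\]
and we write $\Sing$ for the set of points of $M\setminus K$ at which $d_K$ has no differential. This set is always $C^2$--rectifiable (see~\cite{alberti,MM}, and~\cite{MT} for its finer structure). Its closure, which is the \emph{cut locus} $\Cut$ when $K$ is a $C^2$ submanifold, can be much larger.

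Mantegazza and Mennucci~\cite{MM} proved that the cut locus of a $C^r$ submanifold, $r\geq3$, is $C^{r-2}$--rectifiable. They also found a $C^{1,1}$ plane curve for which $\overline{\Sing}$ has positive area, and asked what happens in between. For boundaries of class $C^{2,1}$, Li and Nirenberg~\cite{LN} showed that the distance to the cut locus is locally Lipschitz, as Itoh and Tanaka~\cite{IT2} had done for smooth submanifolds. This gives rectifiability in the class $C^{2,1}$; see also Mennucci~\cite{men}, with the regularity hypotheses as corrected in the errata. To our knowledge, rectifiability has not been obtained under any weaker modulus of continuity of the curvature. Crasta and Malusa~\cite{CM} proved that in $\R^n$ the cut locus of a $C^2$ boundary is Lebesgue negligible and that of a $C^{2,\alpha}$ boundary has dimension at most $n-\alpha$. Further examples of domains with large cut loci or central sets are given in~\cite{BH,fremlin,santilli}.

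We consider the whole scale of classes $C^{2,\omega}$, where $\omega$ is an arbitrary concave modulus of continuity for the second derivatives. Our main result is that \emph{the cut locus of every $C^{2,\omega}$ submanifold is rectifiable if and only if}
\begin{equation}\label{cond}
\int_0^1\frac{dt}{\sqrt{t\,\omega(t)}}=+\infty\,.
\end{equation}
The equivalence holds in each manifold $M$ and for each dimension $1\leq k\leq n-1$ of the submanifolds (Theorem~\ref{main}). When the integral diverges, the optimal focal points are $\HH^{n-1}$--negligible and, outside a closed negligible set, the cut locus is a hypersurface as regular as $K$. When it converges, there is an embedded $k$--sphere of class $C^{2,\omega}$ whose cut locus does not even have $\sigma$--finite $\HH^{n-1}$ measure.

If $\omega(t)=t\log^a(1/t)$ for small $t$, condition~\eqref{cond} means $a\leq2$. So the threshold is not $C^{2,1}$, and the positive result covers, for instance, all $C^2$ submanifolds with log--Lipschitz \emph{mean} curvature. In the new range the measure of the cut locus can be locally infinite (Remark~\ref{infinite}), hence the result cannot come from a Lipschitz bound as in~\cite{IT2,LN}.

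Like the proof in~\cite{MM}, ours rests on a theorem of Sard type, but we make quantitative use of the \emph{minimality} of the geodesics. We show that if the optimal focal points have positive measure, then the set of their foot points has gaps of relative measure about $\sqrt{\delta/\omega(\delta)}$ at most scales $\delta$. Under condition~\eqref{cond} there is no room for all these gaps. The argument concerns only the degenerate minima of a family of functions, and in the last section we apply it to evolutive Hamilton--Jacobi equations.

\section{Focal Points of a Submanifold}

\begin{dfnz}
A \emph{modulus} is a continuous, concave and nondecreasing function $\omega:[0,+\infty)\to[0,+\infty)$ with $\omega(0)=0$, normalized by $\omega(1)=1$. A map is of class $C^{l,\omega}$ if it is $C^l$ and its derivatives of order $l$ have locally a multiple of $\omega$ as modulus of continuity. A submanifold is of class $C^{l,\omega}$ if in smooth charts it is locally the graph of such a map.
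\end{dfnz}

By concavity $\omega(t)/t$ is nonincreasing. Hence $\omega$ is subadditive, $\omega(Ct)\leq C\omega(t)$ for $C\geq1$, and $\omega(t)\geq t$ on $[0,1]$. For $l\geq1$ the class $C^{l,\omega}$ contains $C^{l,1}$ and is preserved by products, by compositions and by the inverse and implicit function theorems.

Throughout the paper $K$ is a closed, nonempty subset of $M$ which is an embedded submanifold without boundary, of dimension $k\leq n-1$ and of class at least $C^2$. We follow the notation of~\cite{MM}. The unit normal bundle of $K$ is $UK$, and
\[
F:UK\times(0,+\infty)\to M\,,\qquad F(q,v,t)=\exp_q(tv)\,.
\]
The \emph{cut time} $\sigma(q,v)$ is the supremum of the $t$ such that $d_K(F(q,v,t))=t$. The cut locus consists of the points $F(q,v,\sigma(q,v))$ with $\sigma(q,v)<+\infty$. Those obtained from a pair $(q,v)$ for which $dF(q,v,\sigma(q,v))$ is singular form the set $J$ of \emph{optimal focal points}.

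We recall the following standard facts (see~\cite[Section~4]{MM} and~\cite{sakai}).

\begin{prop}\label{facts}
\begin{enumerate}
\item The function $\sigma:UK\to(0,+\infty]$ is continuous.
\item The map $F$ is a $C^1$ diffeomorphism of $\{t<\sigma(q,v)\}$ onto $M\setminus(K\cup\Cut)$.
\item A point is in $\Sing$ if and only if at least two minimal geodesics join it to $K$.
\item $\overline{\Sing}=\Cut=\Sing\cup J$.
\end{enumerate}
\end{prop}

For every compact set $X\subset M$, the triples $(q,v,t)$ with $t\geq0$, $\exp_q(tv)\in X$ and $d_K(\exp_q(tv))=t$ form a compact set. Together with point~(1), this shows that $J$ is closed.

The next two lemmas are classical for smooth submanifolds. We give the proofs in order to keep track of the regularity.

\begin{lemma}\label{branch}
Let $\tau$ be the $t$--component of a $C^1$ local inverse of $F$. If $K$ is of class $C^{2,\omega}$, or $C^r$ with $r\geq2$, then so is $\tau$. This applies in particular to $d_K$ on $M\setminus(K\cup\Cut)$.
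\end{lemma}

\begin{proof}
The submanifold $UK$ of $TM$ is $C^{1,\omega}$ (respectively $C^{r-1}$), and $F$, $\partial_tF$ are restrictions of smooth maps. By the Gauss Lemma $\nabla\tau=\partial_tF\circ F^{-1}$, which is then $C^{1,\omega}$ (respectively $C^{r-1}$).
\end{proof}

\begin{lemma}\label{focal}
Let $\iota$ be a local parametrization of a $C^2$ submanifold $N$ and $v\neq0$ a normal vector at $q=\iota(x_0)$. Suppose that the geodesic $t\mapsto\exp_q(tv)$ reaches $p_0=\exp_qv$ before the cut point of $q$. Then $x_0$ is a critical point of $d(p_0,\iota(\cdot))$, and it is degenerate if and only if the normal exponential map of $N$ has singular differential at $(q,v)$.
\end{lemma}

\begin{proof}
We may replace $d$ by $G(p,x)=d^2(p,\iota(x))/2$. Near $(x_0,v)$ the map $(x,w)\mapsto(\exp_{\iota(x)}w,x)$, with $w\in T_{\iota(x)}M$, is a $C^1$ diffeomorphism. By the first variation formula it pulls $D_xG$ back to $-(g(w,\partial_i\iota))_i$, a submersion whose zero set is the normal bundle. So the normal bundle is identified with $\{D_xG=0\}$, whose tangent space has equation $D_pD_xG\,\dot p+D_x^2G\,\dot x=0$, and the normal exponential map with the projection $(p,x)\mapsto p$. The kernel of its differential is $\{0\}\times\ker D^2_xG$.
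\end{proof}

\section{Degenerate Minima of a Family of Functions}

Let $m\geq1$ and let $P\subset\R^{m+1}$ and $B\subset\R^m$ be closed balls. For $f:B\to\R$ we set
\[
\Vert f\Vert=\Vert f\Vert_{C^2(B)}+\sup_{x\neq y}\frac{|D^2f(x)-D^2f(y)|}{\omega(|x-y|)}\,.
\]
Given a family of functions $\phi_p:B\to\R$, $p\in P$, a point $x\in B$ and a unit vector $e\in\R^m$, we define
\[
\Theta_{x,e}(p)=\bigl(D\phi_p(x),\,\partial_e^2\phi_p(x)\bigr)\in\R^m\times\R\,.
\]

\begin{dfnz}
The family is \emph{admissible} if there is a constant $C$ such that, for all $p,q,x,e$,
\begin{gather}
\Vert\phi_p\Vert\leq C\,,\qquad\Vert\phi_p-\phi_q\Vert\leq C|p-q|\,,\label{H1}\\
|p-q|\leq C\,|\Theta_{x,e}(p)-\Theta_{x,e}(q)|\,.\label{H2}
\end{gather}
A pair $(p,x)$ is \emph{degenerate} if $x$ is interior to $B$, $\phi_p(x)=\min_B\phi_p$ and $\det D^2\phi_p(x)=0$.
\end{dfnz}

\begin{rem}\label{check}
Let $\phi_p(x)=G(p,\iota(x))$ with $G$ smooth and $\iota$ of class $C^{2,\omega}$. If the differential of $\Theta_{x_*,e}$ at $p_*$ is invertible for every $e$, then the family is admissible on small balls centered at $p_*$ and $x_*$. Indeed, \eqref{H1} holds because $\Vert\phi_p\Vert$ and $\Vert D_p\phi_p\Vert$ are bounded, and~\eqref{H2} because $d\Theta_{x,e}(p)$ is close to $d\Theta_{x_*,e}(p_*)$, uniformly in $e$.
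\end{rem}

This section is devoted to the proof of the following result.

\begin{teo}\label{sard}
Let $\omega$ satisfy~\eqref{cond} and let $\{\phi_p\}$ be admissible. Then the points $p$ which belong to some degenerate pair form a set of zero $\HH^m$ measure.
\end{teo}

We need some lemmas. The letters $C$, $c$ denote positive constants which may change from line to line.

\begin{lemma}\label{basic}
The degenerate pairs are the pairs $(\Phi(x),x)$, $x\in Z$, for a set $Z\subset B$ and a map $\Phi:Z\to P$. Setting $A(x)=D^2\phi_{\Phi(x)}(x)$, we have
\begin{equation}\label{cont}
|\Phi(x)-\Phi(y)|+|A(x)-A(y)|\leq C\omega(|x-y|)\,.
\end{equation}
Moreover, let $x_0\in Z$, let $e\in\ker A(x_0)$ be a unit vector and $f=\phi_{\Phi(x_0)}$. For $x\in Z$ and $r=|x-x_0|$,
\begin{equation}\label{expansion}
\Theta_{x_0,e}(\Phi(x))=\Bigl(A(x_0)(x_0-x)+O(r\omega(r)),\ A(x)e\cdot e-\partial_e^2f(x)+O(\omega(r)^2)\Bigr)\,,
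\end{equation}
and the last component is $O(\omega(r))$.
\end{lemma}

\begin{proof}
Let $(p,x)$ and $(q,y)$ be degenerate. The matrices $D^2\phi_p(x)$ and $D^2\phi_q(y)$ are positive semidefinite and singular, so their difference is neither positive nor negative definite. Hence $\partial_e^2\phi_p(x)=\partial_e^2\phi_q(y)$ for some unit vector $e$. As both gradients vanish, $\Theta_{x,e}(p)=\Theta_{y,e}(q)$, and this differs from $\Theta_{x,e}(q)$ by at most $C\omega(|x-y|)$. By~\eqref{H2} we get $|p-q|\leq C\omega(|x-y|)$. Thus $\Phi$ is well defined, and~\eqref{cont} follows using~\eqref{H1}.

Now put $p=\Phi(x)$. Since $D\phi_p(x)=0$, we have $D\phi_p(x_0)=A(x)(x_0-x)+O(r\omega(r))$, where $A(x)$ can be replaced by $A(x_0)$. Since $\partial_e^2f(x_0)=0$ and $\Vert\phi_p-f\Vert\leq C\omega(r)$,
\[
\partial_e^2\phi_p(x_0)=\partial_e^2(\phi_p-f)(x_0)=\partial_e^2(\phi_p-f)(x)+O(\omega(r)^2)\,,
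\]
and this quantity is $O(\omega(r))$.
\end{proof}

The next lemma says that a function which lies almost above its osculating parabolas has almost constant second derivative.

\begin{lemma}\label{oned}
Let $u\in C^2([-2R,2R])$ and
\[
T(t,y)=u(y)-u(t)-u'(t)(y-t)-\tfrac12u''(t)(y-t)^2\,.
\]
Suppose that $T(t,\pm2R)\geq-R^2\beta(t)$ for every $t$, with $\beta\geq0$ integrable. If $a$ is the mean of $u''$ on $[-R,R]$, then
\[
\int_{-R}^R|u''-a|\,dt\leq C\int_{-2R}^{2R}\beta\,dt
\]
for an absolute constant $C$.
\end{lemma}

\begin{proof}
After rescaling, the two intervals are $[0,1]$ and $I=[1/4,3/4]$, and $T(t,0),T(t,1)\geq-\beta(t)$. We have
\[
t\,T(t,1)+(1-t)\,T(t,0)=t\,u(1)+(1-t)\,u(0)-u(t)-\tfrac12t(1-t)u''(t)\,,
\]
and two integrations by parts show that the right hand side has zero integral on $[0,1]$. As $|T|\leq T+2\beta$ for $y=0,1$, it follows that $\int_0^1t\,|T(t,1)|\,dt\leq2\int_0^1\beta$. The function
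\[
V(t)=2\,\frac{u(1)-u(t)-u'(t)(1-t)}{(1-t)^2}
\]
satisfies
\[
V(t)-u''(t)=\frac{2T(t,1)}{(1-t)^2}\,,\qquad V'(t)=\frac{4T(t,1)}{(1-t)^3}\,.
\]
Therefore $\int_I|u''-V(1/2)|\leq C\int_0^1\beta$. Replacing $V(1/2)$ by the mean of $u''$ at most doubles the left hand side.
\end{proof}

We measure sets by the Hausdorff content $\HH^m_\infty$, which is countably subadditive and has the same null sets as $\HH^m$. A rectangular box in $\R^{m+1}$ with sides $r_1\geq\dots\geq r_{m+1}>0$ has content at most $Cr_1\cdots r_m$, as one sees by covering it with cubes of side $r_{m+1}$. Hence, by~\eqref{H2},
\begin{equation}\label{box}
\HH^m_\infty(S)\leq Cr_1\cdots r_m\qquad\text{if $\Theta_{x_0,e}(S)$ lies in such a box.}
\end{equation}

\begin{lemma}\label{corank}
The image under $\Phi$ of $\{x\in Z\,|\,\dim\ker A(x)\geq2\}$ is $\HH^m$--negligible.
\end{lemma}

\begin{proof}
Let $Q$ be a cube of side $\delta\leq1$ containing a point $x_0$ of this set. By~\eqref{expansion}, $\Theta_{x_0,e}(\Phi(Z\cap Q))$ lies in a box with one side $C\omega(\delta)$, $m-2$ sides $C\delta$ and two sides $C\delta\omega(\delta)$. So $\HH^m_\infty(\Phi(Z\cap Q))\leq C\delta^{m-1}\omega(\delta)^2$. Summing over at most $C\delta^{-m}$ cubes we obtain the bound $C\omega(\delta)^2/\delta$. Its infimum over $\delta$ is zero, because $\omega(t)\geq c\sqrt t$ would contradict~\eqref{cond}.
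\end{proof}

Now fix $\gamma>0$. Let $E$ be the set of the $x\in Z$ at distance at least $\gamma$ from $\partial B$ such that $A(x)$ has $m-1$ eigenvalues not smaller than $\gamma$. This set is compact. By Lemma~\ref{corank}, letting $\gamma\to0$ along a sequence, it is enough to prove that $\Phi(E)$ is negligible. \emph{In the rest of the section we assume that it is not}, and we look for a contradiction. The constants may depend on $\gamma$.

We write $|\cdot|$ for the Lebesgue measure, $d_E$ for the distance from $E$, and for integers $j\geq0$ we set
\[
\mu(S)=\HH^m_\infty(\Phi(E\cap S))\,,\qquad\Delta_j=\max_Q\frac{\mu(Q)}{|Q|}\,,\qquad L_j=4^j\omega(4^{-j})\,,
\]
where $Q$ ranges over the closed dyadic cubes of side $2^{-j}$. Both sequences are nondecreasing, the first one by subadditivity, and $\Delta_0>0$, $L_0=1$. If a cube $Q$ of side $\delta=2^{-j}$ contains a point $x_0\in E$, then $\Theta_{x_0,e}(\Phi(E\cap Q))$ lies in a box with one side $C\omega(\delta)$ and $m$ sides $C\delta$. So $\mu(Q)\leq C\delta^{m-1}\omega(\delta)$, and
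\begin{equation}\label{trivial}
\Delta_j\leq C_0L_j
\end{equation}
for some constant $C_0$. As $\omega(t)/t$ is monotone, condition~\eqref{cond} is equivalent to $\sum_jL_j^{-1/2}=+\infty$. We call $j\geq1$ \emph{good} if $L_j\leq j^4$. The other indices give a convergent series, hence
\begin{equation}\label{good}
\sum_{j\text{ good}}L_j^{-1/2}=+\infty\,.
\end{equation}

The main step is to show that $E$ has gaps near every cube where the density of $\mu$ is almost maximal. We detect the gaps of size $s$ by the function $\chi(d_E/s)$, where
\[
\chi(t)=\min\{t,1/t\}\,,\qquad\chi(0)=0\,.
\]
If $Q$ is a cube of side $\delta$, we denote by $Q^*$ its closed neighborhood of radius $3\sqrt m\,\delta$.

\begin{lemma}\label{gaps}
There exist $\eta,c>0$ and $j_0$ with the following property. Let $j\geq j_0$ be good and $\Delta_0\leq\lambda\leq\Delta_j$. Put $\delta=2^{-j}$, $s=\delta\sqrt{\lambda/L_j}$, and let $w$ be the integer power of $2$ such that
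\[
\frac{\eta\lambda\delta}{2L_j}<w\leq\frac{\eta\lambda\delta}{L_j}\,.
\]
Suppose that $\mu(Q')\leq2\lambda|Q'|$ for every dyadic cube $Q'$ of side $w$. Then every dyadic cube $Q$ of side $\delta$ with $\mu(Q)\geq\lambda|Q|/2$ satisfies
\[
\int_{Q^*}\chi(d_E/s)\,dx\geq c\,\sqrt{\lambda/L_j}\;|Q|\,.
\]
\end{lemma}

\begin{proof}
We write $L=L_j$. The number $\eta\leq\min\{1/2,1/C_0\}$ is fixed at the end of Step~3, and until then the constants do not depend on it. No constant depends on $j$ or $\lambda$. Given $\eta$, we take $j_0$ such that $2j^82^{-j}\leq\eta^2\Delta_0$ and $10\sqrt m\,2^{-j}\leq\gamma$ for $j\geq j_0$. Then $2L^2\delta\leq\eta^2\lambda$. Using~\eqref{trivial} and the inequality $\omega(t)\leq Lt$, valid for $t\geq\delta^2$, we find
\begin{gather}
\delta^2\leq\delta\omega(\delta)\leq L\delta^2\leq w\leq\delta\,,\qquad w\leq\omega(w)\leq\eta\lambda\delta\,,\label{scales}\\
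\omega(t)+\omega(\delta)^2\leq L(t+\delta^2)+L^2\delta^2\leq Lt+\eta^2\lambda\delta\qquad\text{for all $t\geq0$}\,.\label{linear}
\end{gather}

Choose $x_0\in E\cap Q$ and a unit vector $e\in\ker A(x_0)$, and put
\[
f=\phi_{\Phi(x_0)}\,,\qquad h=\partial_e^2f\,,\qquad R=\sqrt m\,\delta\,.
\]
We write the points as $x=x_0+z+te$ with $z=z(x)\perp e$. Let $Y=\{|z|\leq R,\ |t|\leq2R\}\subset Q^*$, and let $I_z$ be the segment of $Y$ on which $z$ is fixed. The cube $Q$ lies in $\{|z|\leq R,\ |t|\leq R\}$. If $m=1$, the only value of $z$ is $0$ and the measure in $z$ is the counting measure.

\smallskip
\emph{Step 1: on $I_z$ the function $f$ lies almost above its osculating parabolas.}
For a function $\psi$ put
\begin{align*}
T_\psi(x,\tau)&=\psi(x+\tau e)-\psi(x)-\tau\,\partial_e\psi(x)-\tfrac12\tau^2\partial_e^2\psi(x)\\
&=\int_0^\tau(\tau-r)\bigl(\partial_e^2\psi(x+re)-\partial_e^2\psi(x)\bigr)\,dr\,.
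\end{align*}
Let $x\in Y$, $|\tau|\leq4R$, let $y$ be a point of $E$ nearest to $x$, and $p=\Phi(y)$. Then $|y-x_0|\leq6R$, so all the points involved are within distance $10R$ of $x_0$ and belong to $B$. The nonzero eigenvalues of $A(y)$ are at least $\gamma$, hence by~\eqref{cont}
\begin{equation}\label{quad}
0\leq A(y)e\cdot e\leq\gamma^{-1}|A(y)e|^2=\gamma^{-1}|(A(y)-A(x_0))e|^2\leq C\omega(\delta)^2\,.
\end{equation}
Since $y$ is a minimum point of $\phi_p$, this gives $T_{\phi_p}(y,\tau)\geq-C\delta^2\omega(\delta)^2$. From the integral formula and $\Vert\phi_p-f\Vert\leq C\omega(\delta)$ we also have
\[
|T_{\phi_p-f}(y,\tau)|\leq C\delta^2\omega(\delta)^2\,,\qquad|T_f(x,\tau)-T_f(y,\tau)|\leq C\delta^2\omega(d_E(x))\,.
\]
Combining these estimates with~\eqref{linear},
\begin{equation}\label{above}
T_f(x,\tau)\geq-C\delta^2\bigl(L\,d_E(x)+\eta^2\lambda\delta\bigr)\,.
\end{equation}

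\smallskip
\emph{Step 2: $h$ is almost constant on the segments with few gaps.}
Let $\bar h(z)$ be the mean of $h$ on $I_z\cap\{|t|\leq R\}$. Both $h$ and $\bar h$ have modulus of continuity $C\omega$. Define
\[
N=\Bigl\{z\ \Big|\ |z|\leq R,\ \int_{I_z}d_E>\eta^2s^2\Bigr\}\,,\qquad
X=\bigl\{x\in Q\ \big|\ |h(x)-\bar h(z(x))|>\eta\lambda\delta\bigr\}\,.
\]
Recall that $Ls^2=\lambda\delta^2$. For $z\notin N$, inequality~\eqref{above} and Lemma~\ref{oned} give
\[
\int_{-R}^R|h(x_0+z+te)-\bar h(z)|\,dt\leq C\eta^2\lambda\delta^2\,,
\]
so that $X\cap I_z$ has length at most $C\eta\delta$. By Fubini's Theorem,
\begin{equation}\label{X}
|X|\leq C\eta\delta^m+C\delta\,\HH^{m-1}(N)\,.
\end{equation}

\smallskip
\emph{Step 3: the set $N$ is large.}
We divide $Q$ into dyadic cubes of side $w$. By hypothesis, those contained in $X$ contribute at most $2\lambda|X|$ to $\mu(Q)$. Let $W$ be the union of the other ones. By~\eqref{scales},
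\[
|h(x)-\bar h(z(x))|\leq\eta\lambda\delta+C\omega(w)\leq C\eta\lambda\delta\qquad\text{for $x\in W$}\,.
\]
We cover $W$ with at most $C(\delta/w)^{m-1}$ tubes $\{|z-z_1|\leq w\}$, where $|z_1|\leq R$. Let $x\in E\cap W$ be in one of them. We insert in~\eqref{expansion} the equality $A(x_0)e=0$, estimate~\eqref{quad} for $y=x$, and the bounds $\delta\omega(\delta)\leq w$ and $\omega(\delta)^2\leq\eta\lambda\delta$. The result is
\[
\Theta_{x_0,e}(\Phi(x))=\bigl(-A(x_0)z_1+O(w),\ -\bar h(z_1)+O(\eta\lambda\delta)\bigr)\,.
\]
As $w\leq\eta\lambda\delta$, by~\eqref{box} each tube contributes at most $C\eta\lambda\delta\,w^{m-1}$ to $\mu(W)$. Thus $\mu(W)\leq C\eta\lambda\delta^m$ and, by~\eqref{X},
\[
\tfrac12\lambda\delta^m\leq\mu(Q)\leq C\eta\lambda\delta^m+C\lambda\delta\,\HH^{m-1}(N)\,.
\]
We fix $\eta$ so small that $C\eta\leq1/4$ here, and we obtain $\HH^{m-1}(N)\geq c\,\delta^{m-1}$.

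\smallskip
\emph{Step 4: conclusion.}
We claim that $\int_{I_z}\chi(d_E/s)\geq\eta^2s$ for $z\in N$. If $d_E\leq s$ on $I_z$, this follows from the definition of $N$. Otherwise, let $r\in(s,3R]$ be the maximum of $d_E$ on $I_z$. Since $I_z$ has length $4R$, it contains a segment of length $r/2$ on which $r/2\leq d_E\leq r$. There $\chi(d_E/s)\geq s/(2r)$, so the integral is at least $s/4\geq\eta^2s$. Integrating over $z\in N$,
\[
\int_Y\chi(d_E/s)\,dx\geq c\,s\,\delta^{m-1}=c\,\sqrt{\lambda/L}\;|Q|\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sard}]
For $\lambda\geq\Delta_0$, the indices $j\geq j_0$ with $\lambda\leq\Delta_j<2\lambda$ form an interval $j_1\leq j<j_2$, where possibly $j_2=+\infty$. We are going to show that
\begin{equation}\label{level}
\sum_{j_1\leq j<j_2,\ j\text{ good}}\sqrt{\lambda/L_j}\leq C
\end{equation}
with $C$ independent of $\lambda$. Dividing by $\sqrt\lambda$ and summing over $\lambda=2^i\Delta_0$, $i\geq0$, we then contradict~\eqref{good}, and the theorem is proved.

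We may assume that the interval is not empty. Let $s_j$ and $w_j$ be defined as in Lemma~\ref{gaps}. If $j_2<+\infty$ and $w_j\leq2^{-j_2}$, then $\lambda/L_j\leq(2/\eta)\,2^{j-j_2}$. The contribution of these indices to~\eqref{level} is bounded by a geometric series.

Let $\mathcal G$ be the set of the remaining good indices of the interval. For $j\in\mathcal G$ we have $2^{-j_2}<w_j\leq2^{-j}$, so every dyadic cube $Q'$ of side $w_j$ satisfies $\mu(Q')\leq2\lambda|Q'|$. Choose a dyadic cube $Q_1$ of side $2^{-j_1}$ with $\mu(Q_1)\geq\lambda|Q_1|$. For $j\in\mathcal G$, let $V_j$ be the total volume of its dyadic subcubes $Q$ of side $2^{-j}$ with $\mu(Q)\geq\lambda|Q|/2$. By subadditivity,
\[
\lambda|Q_1|\leq2\lambda V_j+\lambda|Q_1|/2\,,
\]
that is, $V_j\geq|Q_1|/4$. The corresponding sets $Q^*$ lie in $Q_1^*$ and have bounded overlap, hence Lemma~\ref{gaps} gives
\[
\int_{Q_1^*}\chi(d_E/s_j)\,dx\geq c\,\sqrt{\lambda/L_j}\;|Q_1|\qquad\text{for $j\in\mathcal G$}\,.
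\]
Finally, $s_{j+1}\leq s_j/2$ because $L_j$ is nondecreasing, so $\sum_j\chi(t/s_j)\leq4$ for every $t\geq0$. Summing over $j\in\mathcal G$ and using $|Q_1^*|\leq C|Q_1|$, we get~\eqref{level}.
\end{proof}

\section{Rectifiability of the Cut Locus}

We return to the submanifold $K$ and we put $m=n-1$.

\begin{prop}\label{null}
If $K$ is of class $C^{2,\omega}$ and $\omega$ satisfies~\eqref{cond}, then $\HH^{n-1}(J)=0$.
\end{prop}

\begin{proof}
Let $\mathcal J$ be the set of triples $(q,v,t)$ with $t=\sigma(q,v)$ at which $dF$ is singular, so that $J=F(\mathcal J)$. It suffices to show that each $(q_*,v_*,t_*)\in\mathcal J$ has a neighborhood in $\mathcal J$ with negligible image.

As usual, we replace $K$ by a parallel hypersurface. Put $a=t_*/2$, $o=F(q_*,v_*,a)$ and $p_*=F(q_*,v_*,t_*)$. By Lemma~\ref{branch}, near $o$ the level set $\Sigma=\{d_K=a\}$ is a $C^{2,\omega}$ hypersurface. Let $\iota$ be a $C^{2,\omega}$ parametrization of it with $\iota(0)=o$. The geodesic going back from $p_*$ to $q_*$ is minimal beyond $o$, so neither of the points $o$, $p_*$ is in the cut locus of the other one. This condition is open, and $d$ is smooth near $(p_*,o)$. Using a chart around $p_*$, we consider the family
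\[
\phi_p(x)=\phi(p,x)=d(p,\iota(x))\,.
\]

The map $(q,v)\mapsto F(q,v,a)$ is a local diffeomorphism from $UK$ to $\Sigma$ near $(q_*,v_*)$, and the geodesics $F(q,v,\cdot)$ cross $\Sigma$ orthogonally. Hence, up to a change of variables, $F$ is the normal exponential map of $\Sigma$. Let $(q,v,t)\in\mathcal J$ be close to $(q_*,v_*,t_*)$, and write $p=F(q,v,t)$, $\iota(x)=F(q,v,a)$. For every $y$,
\[
\phi_p(y)\geq d_K(p)-a=t-a=\phi_p(x)\,,
\]
and $D^2\phi_p(x)$ is singular by Lemma~\ref{focal}. So $(p,x)$ is a degenerate pair. By Theorem~\ref{sard} and Remark~\ref{check}, it only remains to check that the differential of $\Theta_{0,e}$ at $p_*$ is invertible for every unit vector $e$.

Let $\nabla$ be the Riemannian gradient in $p$. We have
\[
\iota(x)=\exp_p(-\phi\nabla\phi)\,,\qquad g(\nabla\phi,\nabla\phi)=1\,.
\]
We differentiate these identities in $x$ at $(p_*,0)$, where $D_x\phi=0$. The first one gives $\partial_e\iota=d\exp_{p_*}(-\phi\nabla\partial_e\phi)$, hence $\nabla\partial_e\phi\neq0$ for every $e\neq0$. The second one gives
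\[
g(\nabla\phi,\nabla\partial_e\phi)=0\,,\qquad g(\nabla\phi,\nabla\partial_e^2\phi)=-|\nabla\partial_e\phi|^2\neq0\,.
\]
Thus $\nabla\partial_1\phi,\dots,\nabla\partial_m\phi$ are a basis of the orthogonal complement of $\nabla\phi$, and $\nabla\partial_e^2\phi$ completes them to a basis of $T_{p_*}M$.
\end{proof}

\begin{teo}\label{positive}
Let $K$ be of class $C^{2,\omega}$, with $\omega$ satisfying~\eqref{cond}. There is a closed set $S\supset J$ with $\HH^{n-1}(S)=0$ such that $\Cut\setminus S$ is a (possibly empty) embedded hypersurface of class $C^{2,\omega}$. In particular, $\overline{\Sing}=\Cut$ is $C^2$--rectifiable.

If $K$ is of class $C^r$ with $r\geq3$, this hypersurface is $C^r$ and the cut locus is $C^r$--rectifiable.
\end{teo}

\begin{proof}
Away from $J$ we use the classical implicit function argument, as in~\cite{hebda,MM}. Let $p\in\Cut\setminus J$. The triples describing the minimal geodesics from $K$ to $p$ form a compact set on which $dF$ is invertible, so their number is finite, say $l\geq2$. Let $\tau_1,\dots,\tau_l$ be the corresponding functions of Lemma~\ref{branch}. Their gradients at $p$ are the final velocities of the geodesics, hence distinct unit vectors.

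By compactness, in a small neighborhood $U$ of $p$, disjoint from $J$, we have $d_K=\min_i\tau_i$, and the minimal geodesics to a point correspond to the indices attaining the minimum. So $\Cut\cap U$ is the set where the minimum is attained at least twice. If $l=2$, this is the hypersurface $\{\tau_1=\tau_2\}$, which is as regular as $K$. Three distinct unit vectors are never collinear. Hence, for $U$ small, the points of $U$ with three or more minimal geodesics lie in finitely many $C^1$ submanifolds of codimension two.

Let $S$ be the union of $J$ and of the points with at least three minimal geodesics. By the above and Proposition~\ref{null}, $\HH^{n-1}(S)=0$. The set $\Cut\setminus S$ consists of the points with $l=2$ and is open in $\Cut$, so $S$ is closed. The last assertion follows by taking $\omega(t)=t$.
\end{proof}

\begin{rem}
For smooth $K$ this description of the cut locus is well known (see~\cite{AG,hebda,IT1}), and finitely differentiable data are studied in~\cite{men}. What is new here is the hypothesis. The regularity in the conclusion cannot be improved: if $N\subset\R^n$ is any compact hypersurface of class $C^{2,\omega}$ or $C^r$, then for small $\e$ the hypersurface $K=\{d_N=\e\}$ is of the same class and $N\subset\Cut$.
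\end{rem}

As an application, it is enough to control the trace of the second fundamental form. We use the following form of the Schauder estimates (see~\cite{wang}). If $u\in C^2$ solves a uniformly elliptic equation $a^{ij}\partial_{ij}u=b$, where $a^{ij}$ and $b$ have a Dini modulus of continuity $\omega_0$, then $D^2u$ has locally the modulus of continuity
\begin{equation}\label{schauder}
C\Bigl(t+\int_0^t\frac{\omega_0(r)}r\,dr+t\int_t^1\frac{\omega_0(r)}{r^2}\,dr\Bigr)\,.
\end{equation}

\begin{cor}\label{mean}
Let $K$ be a $C^2$ submanifold whose mean curvature vector has locally the modulus of continuity $Ct\log(1/t)$ for small $t$. Then $\HH^{n-1}(J)=0$ and $\Cut$ is $C^2$--rectifiable.
\end{cor}

\begin{proof}
In a chart, let $K$ be parametrized by $\iota(x)=(x,u(x))$. The mean curvature vector is the normal component of $a^{ij}\bigl((0,\partial_{ij}u)+\Gamma(\partial_i\iota,\partial_j\iota)\bigr)$, where $a^{ij}\in C^1$ is the inverse of the induced metric and $\Gamma$ denotes the Christoffel symbols. The normal projection, restricted to the vectors of the form $(0,\cdot)$, is an isomorphism with $C^1$ dependence on $x$. So every component of $u$ solves an equation as above with $\omega_0(t)=Ct\log(1/t)$ near zero. By~\eqref{schauder}, $K$ is $C^{2,\omega}$ with $\omega(t)$ comparable to $t\log^2(1/t)$ near zero, and this modulus satisfies~\eqref{cond}.
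\end{proof}

\begin{rem}\label{infinite}
Unlike rectifiability, the finiteness of the measure of the cut locus proved in~\cite{LN} fails in every class $C^{2,\omega}$ larger than $C^{2,1}$. If $\omega(t)/t$ is unbounded, there are disjoint intervals $[\theta_i-\ell_i,\theta_i+\ell_i]\subset(0,1)$ with $\sum_i\omega(\ell_i)=+\infty$. Take a smooth even function $\zeta\geq0$ supported in $(-1,1)$, with $\zeta''(0)=-1$. The plane curve $K$ with polar equation
\[
r(\theta)=1+\sum_i\ell_i^2\,\omega(\ell_i)\,\zeta\bigl((\theta-\theta_i)/\ell_i\bigr)
\]
is of class $C^{2,\omega}$. Let $p$ have polar coordinates $(s,\theta_i)$, with $0<s<\omega(\ell_i)/2$. Its squared distance $r^2+s^2-2rs\cos(\theta-\theta_i)$ from the points of $K$ attains its minimum in $|\theta-\theta_i|\leq\ell_i$, where it is symmetric about $\theta_i$. The second derivative at $\theta_i$ is $2rs-2(r-s)\omega(\ell_i)<0$, so $p$ has at least two nearest points. Therefore $\Sing$ contains disjoint segments of infinite total length in the disc of radius $1/2$.
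\end{rem}

\section{Submanifolds with Unrectifiable Cut Locus}

In this section we show that condition~\eqref{cond} is necessary.

\begin{prop}\label{negative}
Suppose that the integral in~\eqref{cond} is finite. Then for every $1\leq k\leq n-1$ there is an embedded $k$--sphere $K\subset M$ of class $C^{2,\omega}$ such that $J$ does not have $\sigma$--finite $\HH^{n-1}$ measure.
\end{prop}

We first construct the curvature of a profile curve. Like the examples of Whitney~\cite{whitney} and of~\cite[Section~3]{MM}, it is built on a Cantor set. The use of overlapping ranges to make intersections stable under perturbation is in the spirit of the blenders of~\cite{BD}.

\begin{lemma}\label{cantor}
If the integral in~\eqref{cond} is finite, there are a compact set $E\subset[0,1]$ containing $0$ and a function $h:\R\to\R$, with $h(0)=0$ and modulus of continuity $C\omega$, such that the following hold.
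\begin{enumerate}
\item As $|y-x|\to0$, uniformly for $x\in E$,
\[
\frac1{|y-x|^3}\int_x^y(y-t)\bigl(h(t)-h(x)\bigr)\,dt\to+\infty\,.
\]
\item For every $A>0$ there are arbitrarily small $\ell>0$ such that $h(\ell)>A\ell$, and every $A$--Lipschitz function $\lambda:[0,\ell]\to\R$ with $\lambda(0)>0$ and $\lambda(\ell)<h(\ell)$ coincides with $h$ at uncountably many points of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The parameters.} Put $\Lambda_j=2^j\omega(2^{-j})$. By hypothesis the tails $r_j=\sum_{i\geq j}\Lambda_i^{-1/2}$ are finite. The numbers $\eta_j=\min\{1/3,(\Lambda_jr_j)^{-1/2}\}$ satisfy $\eta_j\leq2(\sqrt{r_j}-\sqrt{r_{j+1}})$, so
\[
\sum_j\eta_j<+\infty\,,\qquad\beta_j:=\eta_j^2\Lambda_j\to+\infty\,.
\]
Choose an infinite set $\mathcal S$ of multiples of $3$, so sparse that $6^{\#(\mathcal S\cap[0,j))}/\beta_j\to0$. Let $\ell_0=a_0=1$ and
\[
(\ell_{j+1},a_{j+1})=
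\begin{cases}
\bigl(\frac{1-\eta_j}2\,\ell_j,\ \frac{1+\eta_j}2\,a_j\bigr)&\text{if $j\notin\mathcal S$}\,,\\[3pt]
\bigl(\frac13\,\ell_j,\ 2a_j\bigr)&\text{if $j\in\mathcal S$}\,.
\end{cases}
\]
Then $\ell_j/3\leq\ell_{j+1}\leq\ell_j/2$. Moreover $a_{j+1}\leq2a_j$ and $a_{j+3}\leq\frac89a_j$, hence $\sum_{i\geq j}a_i\leq Ca_j$. At each step the ratio $\kappa_j=a_j/\ell_j$ is multiplied by $(1+\eta_j)/(1-\eta_j)$ or by $6$. So it increases to $+\infty$, while $\kappa_j/\beta_j\to0$.

\smallskip
\emph{The construction.} The interval of generation $0$ is $[0,1]$. Each interval of generation $j$ has length $\ell_j$ and contains two closed intervals of generation $j+1$, one at each end. They are separated by a gap of length at least $\eta_j\ell_j$. Let $E$ be the resulting Cantor set.

Let $u_0$ be the continuous function equal to $x$ on $[0,1]$ and constant on either side. Suppose that $u_j$ is affine with increment $a_j$ on each interval of generation $j$. We obtain the continuous function $u_{j+1}$ by changing $u_j$ only in the interiors of these intervals, making it affine with increment $a_{j+1}$ on the two subintervals and affine on the gap. Its slope on the gap is $-\kappa_j$ if $j\notin\mathcal S$ and $-9\kappa_j$ if $j\in\mathcal S$. Thus $u_j$ is $9\kappa_j$--Lipschitz and $|u_{j+1}-u_j|\leq a_{j+1}$. The uniform limit $u$ agrees with $u_j$ at the endpoints of generation $j$, and
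\begin{equation}\label{osc}
|u(x)-u(y)|\leq C\kappa_j\ell_j\qquad\text{if $|x-y|\leq9\ell_j$}\,.
\end{equation}
Since $\kappa_j\ell_j\leq C\Lambda_j\ell_j\leq C\omega(\ell_j)$, the function $u$ has modulus of continuity $C\omega$. By subadditivity the same is true of
\[
h=u+\omega(d_E)\,.
\]

\smallskip
\emph{Proof of} (1). Let $I$ be an interval of small length $r$ with an endpoint $x\in E$, and choose $j$ with $3\ell_j\leq r\leq9\ell_j$. Either the middle third of $I$ is disjoint from $E$, or $I$ contains an interval of generation $j$. In both cases $I$ contains an open interval of length $\eta_j\ell_j$ disjoint from $E$. As $\omega(t)\geq\Lambda_jt$ for $t\leq2^{-j}$, we get from~\eqref{osc}
\[
\int_I\bigl(h(t)-h(x)\bigr)\,dt\geq\tfrac14\Lambda_j(\eta_j\ell_j)^2-C\kappa_j\ell_j^2=\bigl(\tfrac14\beta_j-C\kappa_j\bigr)\ell_j^2\,.
\]
So this integral, divided by $r^2$, tends to $+\infty$ uniformly as $r\to0$. The integral in~(1) is obtained by integrating it over $r\in(0,|y-x|)$, with $I$ on the side of $y$, and the claim follows.

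\smallskip
\emph{Proof of} (2). Take $\ell=\ell_i$, for any $i$ with $\kappa_i>A$. Then $h(\ell)=a_i>A\ell$. Put $\psi=u-\lambda$. We say that an interval $[b,c]\subset[0,\ell]$ of generation $j\geq i$ is \emph{crossed} if $\psi(b)<0<\psi(c)$. The interval $[0,\ell]$ is crossed by hypothesis.

Let $[b,c]$ be crossed, with subintervals $[b,b']$ and $[c',c]$. The slope of $u$ on the gap is less than $-A$, so $\psi(b')>\psi(c')$. Hence $\psi(b')>0$ or $\psi(c')<0$, and at least one subinterval is crossed. If $j\in\mathcal S$, then $u(b')=u(c)+a_j$ and $u(c')=u(b)-a_j$. Since $a_j>A\ell_j$, we get $\psi(b')>\psi(c)>0$ and $\psi(c')<\psi(b)<0$, so both subintervals are crossed. As $\mathcal S$ is infinite, there are uncountably many nested sequences of crossed intervals. They shrink to distinct zeros of $\psi$ in $E$, where $h=u$.
\end{proof}

Property~(1) says that, at the points of $E$, a second primitive of $h$ lies locally above \emph{every} smooth function having second order contact with it. For this reason the construction works for any metric.

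\begin{proof}[Proof of Proposition~\ref{negative}]
\emph{Step 1: the submanifold.}
Fix a point of $M$. After multiplying $g$ by a constant, the injectivity radius is larger than $6$ on the ball of radius $3$ around it. We identify this ball with a Euclidean one by normal coordinates. The function $\rho=d^2/2$ is smooth on pairs of its points, and
\begin{equation}\label{normal}
\rho(0,q)=|q|^2/2\,,\qquad D_p\rho(0,q)=-q\,.
\end{equation}
Let $f$ be the $C^{2,\omega}$ function with $f(0)=1$, $f'(0)=0$, $f''=h-1$, and let $P_x$ be its Taylor polynomial of order two at $x$. By Lemma~\ref{cantor}(1),
\begin{equation}\label{margin}
\frac{f(x')-P_x(x')}{|x'-x|^3}\to+\infty\qquad\text{as $|x'-x|\to0$, uniformly for $x\in E$}\,.
\end{equation}
Define
\[
\iota(x,z)=(x,f(x),z,0)\in\R\times\R\times\R^{k-1}\times\R^{n-k-1}\,,\qquad q_0=\iota(0,0)\,.
\]
As $f(x)\geq1-x^2/2$ for small $x$, we have $|\iota(x,z)|>1$ for small $(x,z)\neq(0,0)$. So, near $q_0$, the image of $\iota$ is the radial graph over the unit sphere of $\R^{k+1}\times\{0\}$ of a $C^{2,\omega}$ function which is larger than $1$ except at $q_0$. We interpolate between this function and the constant $2$ with a smooth cutoff, and we let $K$ be the radial graph of the result. It is a $C^{2,\omega}$ sphere which agrees with the image of $\iota$ near $q_0$, and $q_0$ is its only point nearest to the origin. By compactness, the points of $K$ nearest to $p$ tend to $q_0$ as $p\to0$.

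\smallskip
\emph{Step 2: reduction to one variable.}
Fix a small $\e_0>0$. For $(p,x,y)$ near $(0,0,1)$ put
\[
\Psi(p,x,y)=\min_{|z|\leq\e_0}\rho\bigl(p,(x,y,z,0)\bigr)\,,\qquad\psi_p(x)=\Psi(p,x,f(x))
\]
(if $k=1$ there is no variable $z$). By~\eqref{normal} and the implicit function theorem, the minimum point is unique, interior and smooth in $(p,x,y)$, and it is $z=0$ when $p=0$. Hence $\Psi$ is smooth, and
\begin{equation}\label{Psi}
\Psi=(x^2+y^2)/2\,,\qquad\partial_{p_1}\Psi=-x\,,\qquad\partial_{p_2}\Psi=-y\qquad\text{at $p=0$}\,.
\end{equation}

We claim that \emph{if $p$ and $x\in E$ are small enough and $\psi_p'(x)=\psi_p''(x)=0$, then $p\in J$, and $p$ has a unique nearest point in $K$, whose first coordinate is $x$.}

Indeed, the function $x'\mapsto\Psi(p,x',P_x(x'))$ has second order contact with $\psi_p$ at $x$, and its third derivative is uniformly bounded. Also $\Psi_y\geq1/2$ near $(0,0,1)$. By~\eqref{margin} there is $\e>0$ such that, if $|p|,|x|,|x'|\leq\e$ and $x'\neq x$,
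\[
\psi_p(x')-\psi_p(x)\geq\tfrac12\bigl(f(x')-P_x(x')\bigr)-C|x'-x|^3>0\,.
\]
For $p$ small, all its nearest points are of the form $\iota(x',z)$ with $|x'|\leq\e$ and $|z|\leq\e_0$. So there is only one, and it has $x'=x$. It is a degenerate minimum of $\rho(p,\iota(\cdot))$, since otherwise $\psi_p$ would grow quadratically at $x$. By Lemma~\ref{focal}, $dF$ is singular at the triple $(q,v,d_K(p))$ describing the minimal geodesic to $p$. Then $d_K(p)=\sigma(q,v)$ by Proposition~\ref{facts}(2), and $p\in J$.

\smallskip
\emph{Step 3: counting the focal points.}
Evaluating the derivatives of $\Psi$ at $(p,x,f(x))$, we can write $\psi_p'(x)=G_1(p,x)$ and $\psi_p''(x)=\Psi_y\cdot\bigl(h(x)-G_2(p,x)\bigr)$, where
\[
G_1=\Psi_x+\Psi_yf'\,,\qquad G_2=1-\frac{\Psi_{xx}+2\Psi_{xy}f'+\Psi_{yy}(f')^2}{\Psi_y}
\]
are $C^1$ functions. By~\eqref{Psi}, at $(p,x)=(0,0)$,
\[
G_1=G_2=0\,,\qquad\partial_{p_1}G_1=\partial_{p_2}G_2=-1\,,\qquad\partial_{p_2}G_1=\partial_{p_1}G_2=0\,.
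\]
Write $p=(p_1,\xi)$ with $\xi=(p_2,\dots,p_n)$. The equation $G_1=0$ defines a $C^1$ function $p_1=\pi(\xi,x)$ near $(0,0)$, with $\pi(0,0)=0$. Put
\[
\lambda_\xi(x)=G_2\bigl((\pi(\xi,x),\xi),x\bigr)\,.
\]
For small $\xi$ these functions are $A$--Lipschitz in a fixed neighborhood of $0$, with a common constant $A$. Moreover $\lambda_0(0)=0$, and the derivative of $\lambda_\xi(0)$ with respect to $p_2$ at $\xi=0$ is $-1$.

Take a small $\ell$ as in Lemma~\ref{cantor}(2) and consider the open set
\[
U=\bigl\{\xi\in\R^{n-1}\ \big|\ |\xi|<\ell,\ \lambda_\xi(0)>0,\ \lambda_\xi(\ell)<h(\ell)\bigr\}\,.
\]
Since $\lambda_0(\ell)\leq A\ell<h(\ell)$, it contains $(-t,0,\dots,0)$ for small $t>0$. For every $\xi\in U$ there are uncountably many $x\in E\cap[0,\ell]$ with $h(x)=\lambda_\xi(x)$. If $\ell$ is small enough, Step~2 shows that the corresponding points $(\pi(\xi,x),\xi)$ belong to $J$ and are pairwise distinct.

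Thus $J$ meets every line $\R\times\{\xi\}$, $\xi\in U$, in an uncountable set. On the other hand, by Eilenberg's inequality~\cite[2.10.25]{federer}, a set of finite $\HH^{n-1}$ measure meets almost every such line in a finite set. So $J$ is not a countable union of sets of finite measure.
\end{proof}

Rectifiable sets have $\sigma$--finite $\HH^{n-1}$ measure. Hence Proposition~\ref{null}, Theorem~\ref{positive} and Proposition~\ref{negative} combine into the characterization announced in the introduction.

\begin{teo}\label{main}
Let $(M,g)$ be a smooth, connected and complete Riemannian manifold of dimension $n\geq2$, let $1\leq k\leq n-1$ and let $\omega$ be a modulus. Each of the following properties holds for all the $k$--dimensional submanifolds $K\subset M$ of class $C^{2,\omega}$ if and only if $\int_0^1(t\,\omega(t))^{-1/2}\,dt=+\infty$:
\begin{enumerate}
\item the set of optimal focal points is $\HH^{n-1}$--negligible;
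\item outside a closed $\HH^{n-1}$--negligible set, the cut locus is a $C^{2,\omega}$ hypersurface;
\item the cut locus is rectifiable;
\item the cut locus has $\sigma$--finite $\HH^{n-1}$ measure.
\end{enumerate}
\end{teo}

In particular, $C^2$ regularity, asked about at the end of~\cite[Section~3]{MM}, is not sufficient in any manifold, even if $K$ is $C^{2,\alpha}$ for every $\alpha<1$.

\section{Conjugate Points of Hamilton--Jacobi Equations}

Theorem~\ref{sard} applies to other functions defined by a minimum problem. As an example, consider
\begin{equation}\label{cauchy}
\begin{cases}
u_t+\mathrm H(Du)=0&\text{in $(0,+\infty)\times\R^m$}\,,\\
u(0,\cdot)=u_0&\text{in $\R^m$}\,,
\end{cases}
\end{equation}
where $\mathrm H$ is smooth and superlinear with positive definite Hessian, and $u_0$ is Lipschitz. If $\mathrm L$ is the Legendre transform of $\mathrm H$, the viscosity solution is given by the Hopf formula
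\[
u(p)=\min_{x\in\R^m}\phi_p(x)\,,\qquad\phi_p(x)=u_0(x)+t\,\mathrm L\Bigl(\frac{y-x}t\Bigr)\,,\qquad p=(t,y)\,.
\]
The point $p$ is \emph{conjugate} if one of the minimum points is degenerate. For smoother data the closure of the singular set of $u$ is studied in~\cite{CMS}; see also~\cite{CS}.

\begin{prop}
If $u_0$ is of class $C^{2,\omega}$ and $\omega$ satisfies~\eqref{cond}, then the conjugate points of Problem~\eqref{cauchy} form an $\HH^m$--negligible set, and the closure of the singular set of $u$ in $(0,+\infty)\times\R^m$ is $C^2$--rectifiable.
\end{prop}

\begin{proof}
For fixed $x$ we can use $v=(y-x)/t$ and $t$ as coordinates for $p$. Then
\[
\Theta_{x,e}(p)=\bigl(Du_0(x)-D\mathrm L(v),\ \partial_e^2u_0(x)+\partial_e^2\mathrm L(v)/t\bigr)\,.
\]
Its differential is block triangular and invertible, because $D^2\mathrm L$ is positive definite. The first assertion follows from Remark~\ref{check}, with $\iota(x)=(x,u_0(x))$, and from Theorem~\ref{sard}.

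The minimum points stay bounded when $p$ varies in a compact set. Hence, if $p$ is not conjugate, they are finitely many and extend to $C^1$ branches $x_i(p)$ of critical points, and near $p$ the solution is the minimum of the functions $u_i(p)=\phi_p(x_i(p))$. These are $C^2$, since $Du_i(p)=(D_p\phi_p)(x_i(p))$, and their spatial gradients $D\mathrm L((y-x_i)/t)$ are distinct. Near $p$ the closure of the singular set is therefore contained in the union of the $C^2$ hypersurfaces $\{u_i=u_j\}$, $i\neq j$.
\end{proof}

We end with a question left open by Corollary~\ref{mean}. By Proposition~\ref{negative}, the modulus $t\log^a(1/t)$ for the mean curvature is not sufficient when $a>2$. For $k\geq2$ the Schauder estimate loses a logarithm, so our results do not decide the range $1<a\leq2$.

\begin{prob}
Let $K$ be a $C^2$ submanifold of dimension $k\geq2$ whose mean curvature vector has a modulus of continuity satisfying~\eqref{cond}. Is the cut locus of $K$ rectifiable?
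\end{prob}

\end{document}
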